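\documentclass[11pt]{article}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{ithm}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[lem]{Example}
\newtheorem{rem}[lem]{Remark}

\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\oR}{\overline{\mathsf{R}}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\pair}[2]{\langle #1, #2 \rangle}

\DeclareMathOperator{\QBG}{QBG}
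\DeclareMathOperator{\ed}{end}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\down}{down}
\DeclareMathOperator{\sgn}{sgn}

\title{\Large\bf A short uniform proof of the existence of\\
generalized quantum Yang-Baxter moves%
\footnote{Key words and phrases: quantum alcove model, quantum Bruhat graph,
Yang-Baxter equation, sijection.
\newline
Mathematics Subject Classification 2020: Primary 05E10; Secondary 16T25, 20F55.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kouno, Lenart, and Naito proved that a Yang-Baxter transformation of a
$\lambda$-chain, for an arbitrary weight $\lambda$, induces a sijection between
the corresponding quantum alcove models which preserves weights, heights, and
other statistics. Their proof classifies certain paths in the quantum Bruhat
graphs of rank $2$, with machine calculations in types $C_{2}$ and $G_{2}$.
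We give a short, self-contained proof which does not distinguish between types.
The sijection is obtained from an equality of signed counts, which is the
Yang-Baxter equation for the quantum Bruhat operators. We prove this equation by
deforming the difference of its two sides to a rational function of one
variable, which has no poles and vanishes at infinity.
\end{abstract}

\section{Introduction.}

Lenart and Lubovsky \cite{LL1} defined the quantum alcove model as an extension
of the alcove model of Lenart and Postnikov \cite{LP}. The model depends on a
weight $\lambda$ and on a $\lambda$-chain $\Gamma$, which is the sequence of
roots recording a walk from the fundamental alcove to its translate by
$-\lambda$. Its objects are the admissible subsets, that is, the sets of
positions in $\Gamma$ whose roots label a directed path in the quantum Bruhat
graph.

To compare different choices of $\Gamma$, one studies a Yang-Baxter
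transformation, which reverses a segment of $\Gamma$ of rank $2$. For dominant
$\lambda$, such a transformation is accompanied by a bijection of admissible
subsets, called a quantum Yang-Baxter move; see \cite{LL2}, and \cite{L} for the
classical case. Lenart, Naito, and Sagaki \cite{LNS} extended the model to
arbitrary weights, and to paths starting at any element $w$ of the Weyl group.
The resulting set $\CA(w,\Gamma)$ carries a sign $(-1)^{n(A)}$, and its
cardinality may change under a Yang-Baxter transformation. Kouno, Lenart, and
Naito showed that one still has a sijection, i.e., a signed bijection in the
sense of \cite{FK}.

\begin{ithm}[{\cite[Theorem~1]{KLN}}; Theorems~\ref{thm:move} and
\ref{thm:wt} below]\label{thm:intro}
Let $\lambda$ be any weight, let $w$ be any element of the Weyl group, and let
$\Gamma_{1}$, $\Gamma_{2}$ be $\lambda$-chains related by a Yang-Baxter
transformation. Then there are decompositions
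$\CA(w,\Gamma_{k}) = \CA_{0}(w,\Gamma_{k}) \sqcup \CA_{0}^{C}(w,\Gamma_{k})$,
$k=1,2$, together with
\begin{enumerate}
\item a sign-preserving bijection
$Y \colon \CA_{0}(w,\Gamma_{1}) \to \CA_{0}(w,\Gamma_{2})$, and
\item a sign-reversing involution $I_{k}$ on $\CA_{0}^{C}(w,\Gamma_{k})$ for
$k=1,2$,
\end{enumerate}
such that all three maps preserve $\wt(\cdot)$, $\height(\cdot)$,
$\down(\cdot)$, and $\ed(\cdot)$.
\end{ithm}

In \cite[Section~5]{KLN}, this theorem is applied to generating functions of the
model and to graded characters of level-zero Demazure modules. The only earlier
proof known to us is the one in \cite{KLN}. It determines how many paths through
the reversed segment can have given endpoints and weight. For this it uses the
shellability of the quantum Bruhat graph \cite{BFP}, a reduction to rank $2$
from \cite{LL2}, and explicit matrices in types $C_{2}$ and $G_{2}$; four
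exceptional configurations in type $G_{2}$ are treated separately. It also takes
as an input the Yang-Baxter equation for the quantum Bruhat operators. This
equation is due to Brenti, Fomin, and Postnikov \cite{BFP} for positive roots,
and was extended to arbitrary roots in \cite{LNS}. The proof in \cite{BFP} is
itself a matrix calculation in each of the types $A_{2}$, $B_{2}$, and $G_{2}$.

The purpose of this paper is to prove Theorem~\ref{thm:intro} with none of these
ingredients assumed. We use only textbook facts on root systems and Liouville's
theorem. The proof rests on two observations.

First, the paths need not be classified. We divide the admissible subsets into
classes on which all four statistics are constant. A sijection between
corresponding classes exists as soon as their signed cardinalities agree, and
this agreement is exactly what the Yang-Baxter equation says.

Second, the Yang-Baxter equation has a short uniform proof, for roots of
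arbitrary signs. In \cite[Section~4]{BFP}, the quantum Bruhat operators are
obtained as the limit at $x=0$ of a family of rescaled mixed Bruhat operators
depending on a parameter $x$. We consider this family on the whole Riemann
sphere. At $x=\infty$ every factor in the equation becomes the identity, and at
each pole the residues of the two sides agree by a reflection symmetry. Hence
the two sides are equal for all $x$.

Thus the deformation that we use comes from \cite{BFP}. Comparing poles is a
standard way to prove identities for $R$-matrices, and a similar cancellation of
residues underlies the construction of Hecke algebras in \cite{GKV}. For weights
and heights we use a point common to all hyperplanes of the segment, as in
\cite{LL2} and \cite{KLN}. What we add is the evaluation at $x=\infty$, which
together with the residue calculation replaces the rank $2$ verification, and
the direct passage from the equation to the sijection.

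Section~\ref{sec:prelim} contains the definitions, and Section~\ref{sec:moves}
the precise statements. The proofs are given in Section~\ref{sec:proofs}.

\section{Preliminaries.}\label{sec:prelim}

Our conventions for the model are those of \cite{KLN}. The standard facts on
Weyl groups and alcoves that we use can be found in \cite[Chapters~1, 2, 4]{H}.

\subsection{Basic notation.}

Let $\Delta \subset \Fh_{\BR}^{\ast}$ be the root system of a complex semisimple
Lie algebra, with positive roots $\Delta^{+}$, simple roots $\alpha_{i}$
($i \in I$), weight lattice $P$, and coroot lattice $Q^{\vee}$. Let $\rho$ be
half the sum of the positive roots. We write a root as
$\gamma = \sgn(\gamma)|\gamma|$, with $\sgn(\gamma)=\pm 1$ and
$|\gamma| \in \Delta^{+}$, and we put
\begin{equation*}
\chi(\gamma) := \begin{cases} 0 & \text{if } \gamma \in \Delta^{+}, \\
1 & \text{if } \gamma \in -\Delta^{+}. \end{cases}
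\end{equation*}
Let $W$ be the Weyl group, $\ell$ its length function, and
$s_{\gamma}=s_{-\gamma}$ the reflection in $\gamma$. For $v \in W$ and
$\gamma \in \Delta^{+}$, we have $\ell(vs_{\gamma})>\ell(v)$ if
$\chi(v\gamma)=0$, and $\ell(vs_{\gamma})<\ell(v)$ if $\chi(v\gamma)=1$. The
following inequality is well known; see \cite[Section~4]{BFP}.

\begin{lem}\label{lem:length}
For $v \in W$ and $\gamma \in \Delta^{+}$, we have
$|\ell(vs_{\gamma})-\ell(v)| \le 2\pair{\rho}{\gamma^{\vee}}-1$.
\end{lem}

\begin{proof}
The set $N$ of positive roots which $s_{\gamma}$ makes negative has
$\ell(s_{\gamma})$ elements, and their sum is $\rho-s_{\gamma}\rho$. Hence
$2\pair{\rho}{\gamma^{\vee}}=\sum_{\delta \in N}\pair{\delta}{\gamma^{\vee}}$.
Every term is at least $1$, and the term for $\delta=\gamma$ is $2$. Therefore
$2\pair{\rho}{\gamma^{\vee}}-1 \ge \ell(s_{\gamma}) \ge
|\ell(vs_{\gamma})-\ell(v)|$.
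\end{proof}

\subsection{The quantum Bruhat graph.}

\begin{dfn}[\cite{BFP}]
The \emph{quantum Bruhat graph} $\QBG(W)$ has vertex set $W$. For $v \in W$ and
$\gamma \in \Delta^{+}$, it has an edge $v \xrightarrow{\gamma} vs_{\gamma}$
precisely when $\ell(vs_{\gamma})-\ell(v)$ equals $1$ (a \emph{Bruhat edge}) or
$1-2\pair{\rho}{\gamma^{\vee}}$ (a \emph{quantum edge}).
\end{dfn}

Let $\Gamma=(\beta_{1},\ldots,\beta_{r})$ be any sequence of roots, and let
$w \in W$. A set $A=\{j_{1}<\cdots<j_{p}\} \subset \{1,\ldots,r\}$ is
\emph{$w$-admissible} if $\QBG(W)$ contains a directed path
\begin{equation*}
\bp(A)\colon \ w=w_{0} \xrightarrow{|\beta_{j_{1}}|} w_{1}
\xrightarrow{|\beta_{j_{2}}|} \cdots \xrightarrow{|\beta_{j_{p}}|} w_{p}.
\end{equation*}
These sets form $\CA(w,\Gamma)$. Let $A^{-} \subset A$ consist of the positions
at which $\bp(A)$ uses a quantum edge, and put
\begin{equation*}
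\ed(A):=w_{p}, \qquad \down(A):=\sum_{j \in A^{-}}|\beta_{j}|^{\vee}, \qquad
n(A):=\sum_{j \in A}\chi(\beta_{j}).
\end{equation*}
The \emph{sign} of $A$ is $(-1)^{n(A)}$.

\subsection{The quantum alcove model.}\label{subsec:model}

For $\gamma \in \Delta$ and $k \in \BZ$, let $s_{\gamma,k}$ be the affine
reflection in the hyperplane
$H_{\gamma,k}:=\{\nu \in \Fh_{\BR}^{\ast} \mid \pair{\nu}{\gamma^{\vee}}=k\}$.
These hyperplanes cut $\Fh_{\BR}^{\ast}$ into open \emph{alcoves}, which the
reflections permute. The fundamental alcove $C_{\circ}$ is given by
$0<\pair{\nu}{\gamma^{\vee}}<1$ for all $\gamma \in \Delta^{+}$. We write
$C \xrightarrow{\gamma} C'$ if two alcoves $C \neq C'$ share a wall lying in some
$H_{\gamma,k}$, and $\gamma$ points from $C$ to $C'$. In this case $k$ is the
least integer exceeding $\pair{\nu}{\gamma^{\vee}}$ for $\nu \in C$, and
$C'=s_{\gamma,k}C$. Consequently, \emph{a path of alcoves is determined by its
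first alcove and its labels}.

\begin{dfn}[\cite{LP}]
For $\lambda \in P$, a \emph{$\lambda$-chain} is a sequence of roots
$\Gamma=(\beta_{1},\ldots,\beta_{r})$ for which there is a path of alcoves
\begin{equation*}
C_{\circ}=C_{0} \xrightarrow{-\beta_{1}} C_{1} \xrightarrow{-\beta_{2}} \cdots
\xrightarrow{-\beta_{r}} C_{r}=C_{\circ}-\lambda .
\end{equation*}
\end{dfn}

The path is not required to have minimal length. Define $l_{j} \in \BZ$ by the
condition that its $j$-th step crosses $H_{\beta_{j},-l_{j}}$. Following
\cite{LL1,LNS}, for $A=\{j_{1}<\cdots<j_{p}\} \in \CA(w,\Gamma)$ we put
\begin{align*}
\wt(A) &:= -w\, s_{\beta_{j_{1}},-l_{j_{1}}} \cdots
s_{\beta_{j_{p}},-l_{j_{p}}}(-\lambda), \\
\height(A) &:= \sum_{j \in A^{-}} \sgn(\beta_{j})
\bigl(\pair{\lambda}{\beta_{j}^{\vee}}-l_{j}\bigr).
\end{align*}

\section{Generalized quantum Yang-Baxter moves.}\label{sec:moves}

\subsection{Yang-Baxter transformations.}

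Let $\alpha,\beta \in \Delta$ satisfy $\pair{\alpha}{\beta^{\vee}} \le 0$ and
$\alpha \neq -\beta$, and let $q$ be the order of $s_{\alpha}s_{\beta}$. We
consider the two sequences
\begin{equation}\label{eq:Pi}
\Pi=(\gamma_{1},\ldots,\gamma_{q}):=
(\alpha,\ s_{\alpha}\beta,\ s_{\alpha}s_{\beta}\alpha,\ \ldots,\
s_{\beta}\alpha,\ \beta), \qquad
\Pi':=(\gamma_{q},\ldots,\gamma_{1}),
\end{equation}
which are interchanged when $\alpha$ and $\beta$ are. A \emph{Yang-Baxter
transformation} of a $\lambda$-chain replaces a consecutive segment of the form
$\Pi$ by $\Pi'$.

In the plane spanned by $\alpha$ and $\beta$, the root $\gamma_{j}$ lies at the
angle $(j-1)\pi/q$ from $\alpha$. In particular, no two of the $\gamma_{j}$ are
proportional. The reflection in a root at the angle $\varphi$ sends the angle
$\psi$ to $\pi+2\varphi-\psi$, and a root is determined by its direction. Hence,
if $1 \le 2k-1 \le q$, then
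\begin{equation}\label{eq:reflect}
s_{\gamma_{k}}\gamma_{j}=
\begin{cases}
-\gamma_{2k-j} & \text{for } 1 \le j \le 2k-1, \\
\gamma_{q+2k-j} & \text{for } 2k \le j \le q.
\end{cases}
\end{equation}

\subsection{Statement of the results.}

From now on, we fix $\lambda \in P$, $w \in W$, and $\lambda$-chains
$\Gamma_{1}=(\beta_{1},\ldots,\beta_{r})$ and
$\Gamma_{2}=(\beta'_{1},\ldots,\beta'_{r})$ which have $\Pi$ and $\Pi'$,
respectively, in the positions $t+1,\ldots,t+q$, and which agree elsewhere. For
$A \in \CA(w,\Gamma_{k})$, $k=1,2$, let $A^{(1)}$, $A^{(2)}$, $A^{(3)}$ be the
intersections of $A$ with
\begin{equation*}
\{1,\ldots,t\}, \qquad \{t+1,\ldots,t+q\}, \qquad \{t+q+1,\ldots,r\}.
\end{equation*}
They cut $\bp(A)$ into three consecutive subpaths, possibly of length $0$. The
symbols $\ed(A^{(i)})$, $\down(A^{(i)})$, and $n(A^{(i)})$ refer to the $i$-th
subpath.

\begin{thm}[{\cite[Theorem~3.2]{KLN}}]\label{thm:move}
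There are decompositions
$\CA(w,\Gamma_{k})=\CA_{0}(w,\Gamma_{k}) \sqcup \CA_{0}^{C}(w,\Gamma_{k})$,
a sign-preserving bijection
$Y \colon \CA_{0}(w,\Gamma_{1}) \to \CA_{0}(w,\Gamma_{2})$, and sign-reversing
involutions $I_{k}$ on $\CA_{0}^{C}(w,\Gamma_{k})$, $k=1,2$, with the following
property. Whenever one of $Y$, $I_{1}$, $I_{2}$ sends $A$ to $B$, we have
\begin{itemize}
\item $B^{(1)}=A^{(1)}$, \ $\ed(B^{(2)})=\ed(A^{(2)})$, \ $B^{(3)}=A^{(3)}$;
\item $\ed(B)=\ed(A)$ and $\down(B)=\down(A)$.
\end{itemize}
\end{thm}

\begin{thm}[{\cite[Theorem~3.4]{KLN}}]\label{thm:wt}
The maps $Y$, $I_{1}$, and $I_{2}$ also preserve $\wt(\cdot)$ and
$\height(\cdot)$.
\end{thm}

\section{Proofs of the main results.}\label{sec:proofs}

\subsection{Quantum Bruhat operators and their deformation.}

Choose complex numbers $Q_{i}$, $i \in I$, which are algebraically independent
over $\BQ$. For $\xi=\sum_{i}m_{i}\alpha_{i}^{\vee} \in Q^{\vee}$, put
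$Q^{\xi}:=\prod_{i}Q_{i}^{m_{i}}$; these numbers are linearly independent over
$\BQ$. For $\gamma \in \Delta^{+}$, the \emph{quantum Bruhat operator}
$\sQ_{\gamma}$ acts on the vector space $\BC[W]$ by
\begin{equation*}
\sQ_{\gamma}v:=
\begin{cases}
Q^{\chi(v\gamma)\gamma^{\vee}}\,vs_{\gamma} &
\text{if } v \xrightarrow{\gamma} vs_{\gamma} \text{ is an edge of } \QBG(W), \\
0 & \text{otherwise.}
\end{cases}
\end{equation*}
The coefficient is thus $1$ for a Bruhat edge and $Q^{\gamma^{\vee}}$ for a
quantum edge. We put $\sQ_{-\gamma}:=-\sQ_{\gamma}$, and
$\sR_{\gamma}:=1+\sQ_{\gamma}$ for all $\gamma \in \Delta$.

Let $x$ be a complex variable. For every root $\gamma \in \Delta$, positive or
negative, we define
\begin{align}
z_{\gamma}(x) &:= Q^{\gamma^{\vee}}x^{2\pair{\rho}{\gamma^{\vee}}}, \nonumber \\
\sQ_{\gamma}(x)\,v &:= x^{\ell(vs_{\gamma})-\ell(v)-1}
\left(\frac{1}{1-z_{\gamma}(x)}-\chi(v\gamma)\right)vs_{\gamma},
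\label{eq:deform}
\end{align}
and $\sR_{\gamma}(x):=1+\sQ_{\gamma}(x)$. For positive $\gamma$, the
$\sQ_{\gamma}(x)$ are the rescaled mixed Bruhat operators of
\cite[Section~4]{BFP}, in our conventions.

Let $Z_{\gamma}=Z_{-\gamma}$ be the set of zeros of $1-z_{\gamma}(x)$ in
$\BC\setminus\{0\}$; they are all simple. \emph{The sets $Z_{\gamma}$ and
$Z_{\delta}$ are disjoint unless $\delta=\pm\gamma$.} Indeed, at a common point,
eliminating $x$ gives $Q^{\xi}=1$ for
$\xi=\pair{\rho}{\delta^{\vee}}\gamma^{\vee}
-\pair{\rho}{\gamma^{\vee}}\delta^{\vee}$. This forces $\xi=0$, so the two roots
are proportional.

\begin{lem}\label{lem:deform}
Let $\gamma \in \Delta$.
\begin{enumerate}
\item We have $\sQ_{-\gamma}(x)=-\sQ_{\gamma}(x)$, and
$\sR_{\gamma}(x)\sR_{-\gamma}(x)=\sR_{-\gamma}(x)\sR_{\gamma}(x)$ is a scalar
operator.
\item The matrix entries of $\sR_{\gamma}(x)$ are rational functions with at most
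simple poles, all of which lie in $Z_{\gamma}$. Moreover,
$\sR_{\gamma}(0)=\sR_{\gamma}$, and $\sR_{\gamma}(x) \to 1$ as $x \to \infty$.
\item Let $x_{0} \in Z_{\gamma}$, and define an operator $\sS$ by
$\sS v:=x_{0}^{\ell(vs_{\gamma})-\ell(v)}vs_{\gamma}$. Then the residue of
$\sR_{\gamma}(x)$ at $x_{0}$ is a scalar multiple of $\sS$, and
\begin{equation*}
\sS\,\sR_{\delta}(x_{0})=\sR_{s_{\gamma}\delta}(x_{0})\,\sS
\qquad \text{for all } \delta \in \Delta\setminus\{\pm\gamma\}.
\end{equation*}
\end{enumerate}
\end{lem}

\begin{proof}
(1) Replacing $\gamma$ by $-\gamma$ turns $1/(1-z_{\gamma})$ into
$1-1/(1-z_{\gamma})$, and $\chi(v\gamma)$ into $1-\chi(v\gamma)$. This gives the
first assertion, so both products equal $1-\sQ_{\gamma}(x)^{2}$. Exactly one of
the roots $v\gamma$ and $vs_{\gamma}\gamma=-v\gamma$ is negative. Hence
$\sQ_{\gamma}(x)^{2}$ is the scalar $x^{-2}z_{\gamma}/(1-z_{\gamma})^{2}$.

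(2) By (1), we may assume that $\gamma \in \Delta^{+}$. Put
$h:=\pair{\rho}{\gamma^{\vee}}$. Since $1/(1-z)-1=z/(1-z)$, we can rewrite
\eqref{eq:deform} as
\begin{equation*}
\sQ_{\gamma}(x)\,v=\frac{x^{d}}{1-Q^{\gamma^{\vee}}x^{2h}}\,
Q^{\chi(v\gamma)\gamma^{\vee}}\,vs_{\gamma},
\qquad d:=\ell(vs_{\gamma})-\ell(v)-1+2h\,\chi(v\gamma).
\end{equation*}
Let $m:=|\ell(vs_{\gamma})-\ell(v)|$, so that $1 \le m \le 2h-1$ by
Lemma~\ref{lem:length}. We have $d=m-1$ if $\chi(v\gamma)=0$, and $d=2h-1-m$ if
$\chi(v\gamma)=1$. In both cases $0 \le d<2h$, and $d=0$ exactly when
$v \xrightarrow{\gamma} vs_{\gamma}$ is an edge of $\QBG(W)$. All the assertions
follow.

(3) By \eqref{eq:deform}, the residue is $\sS$ times the residue of
$1/(x(1-z_{\gamma}(x)))$. Now let $\delta':=s_{\gamma}\delta$. Since
$(\delta')^{\vee}-\delta^{\vee} \in \BZ\gamma^{\vee}$ and $z_{\gamma}(x_{0})=1$,
we have $z_{\delta'}(x_{0})=z_{\delta}(x_{0})$, and this number is not $1$. We
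also have $s_{\gamma}s_{\delta'}=s_{\delta}s_{\gamma}$ and
$vs_{\gamma}\delta'=v\delta$. Therefore $\sS\,\sQ_{\delta}(x_{0})\,v$ and
$\sQ_{\delta'}(x_{0})\,\sS v$ are both equal to
\begin{equation*}
x_{0}^{\ell(vs_{\delta}s_{\gamma})-\ell(v)-1}
\left(\frac{1}{1-z_{\delta}(x_{0})}-\chi(v\delta)\right)vs_{\delta}s_{\gamma}.
\qedhere
\end{equation*}
\end{proof}

\subsection{The Yang-Baxter equation.}

\begin{prop}[\cite{BFP,LNS}]\label{prop:YB}
For $\Pi=(\gamma_{1},\ldots,\gamma_{q})$ as in \eqref{eq:Pi}, we have
\begin{equation*}
\sR_{\gamma_{q}}\cdots\sR_{\gamma_{1}}=\sR_{\gamma_{1}}\cdots\sR_{\gamma_{q}}.
\end{equation*}
\end{prop}

\begin{proof}
Consider the matrix of rational functions
\begin{equation*}
\sD(x):=\sR_{\gamma_{q}}(x)\cdots\sR_{\gamma_{1}}(x)
-\sR_{\gamma_{1}}(x)\cdots\sR_{\gamma_{q}}(x).
\end{equation*}
By Lemma~\ref{lem:deform}\,(2), we have to show that $\sD(0)=0$, and we know that
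$\sD(x) \to 0$ as $x \to \infty$. By Liouville's theorem, it is enough to show
that $\sD$ has no pole in $\BC$.

A pole $x_{0}$ must lie in one of the disjoint sets $Z_{\gamma_{k}}$. Reversing
$\Pi$ replaces $\sD$ by $-\sD$ and $k$ by $q+1-k$, so we may assume that
$2k-1 \le q$. For $j \neq k$, the operators $\sR_{\pm\gamma_{j}}(x)$ are regular
at $x_{0}$; we abbreviate $\sR_{j}:=\sR_{\gamma_{j}}(x_{0})$ and
$\oR_{j}:=\sR_{-\gamma_{j}}(x_{0})$. By Lemma~\ref{lem:deform}\,(2) and (3), with
$\gamma=\gamma_{k}$, the pole is at most simple, and its residue is a scalar
multiple of
\begin{equation}\label{eq:residue}
\sR_{q}\cdots\sR_{k+1}\,\sS\,\sR_{k-1}\cdots\sR_{1}
-\sR_{1}\cdots\sR_{k-1}\,\sS\,\sR_{k+1}\cdots\sR_{q}.
\end{equation}
Lemma~\ref{lem:deform}\,(3) and \eqref{eq:reflect} give the following three
identities, in which empty products are $1$:
\begin{align*}
\sS\,\sR_{k-1}\cdots\sR_{1} &= \oR_{k+1}\cdots\oR_{2k-1}\,\sS, \\
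\sR_{1}\cdots\sR_{k-1}\,\sS &= \sS\,\oR_{2k-1}\cdots\oR_{k+1}, \\
\sS\,\sR_{2k}\cdots\sR_{q} &= \sR_{q}\cdots\sR_{2k}\,\sS.
\end{align*}
Substitute the first two into \eqref{eq:residue}. By
Lemma~\ref{lem:deform}\,(1), $\sR_{j}\oR_{j}=\oR_{j}\sR_{j}$ is a scalar $c_{j}$.
We can therefore remove these pairs from both terms, successively for
$j=k+1,\ldots,2k-1$, and \eqref{eq:residue} becomes
\begin{equation*}
c_{k+1}\cdots c_{2k-1}\,
\bigl(\sR_{q}\cdots\sR_{2k}\,\sS-\sS\,\sR_{2k}\cdots\sR_{q}\bigr).
\end{equation*}
This is zero by the third identity. Hence $\sD$ is regular at $x_{0}$.
\end{proof}

For $v,u \in W$ and $\xi \in Q^{\vee}$, let $\CA(v,\Pi;u,\xi)$ be the set of
$K \in \CA(v,\Pi)$ with $\ed(K)=u$ and $\down(K)=\xi$. Expanding the product of
the factors $1+\sgn(\gamma_{j})\sQ_{|\gamma_{j}|}$ gives
\begin{equation*}
\sR_{\gamma_{q}}\cdots\sR_{\gamma_{1}}v
=\sum_{K \in \CA(v,\Pi)}(-1)^{n(K)}\,Q^{\down(K)}\ed(K),
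\end{equation*}
and similarly for $\Pi'$. Since the $Q^{\xi}$ are linearly independent over
$\BQ$, Proposition~\ref{prop:YB} implies
\begin{equation}\label{eq:count}
\sum_{K \in \CA(v,\Pi;u,\xi)}(-1)^{n(K)}
=\sum_{K \in \CA(v,\Pi';u,\xi)}(-1)^{n(K)}
\qquad \text{for all } v,\ u,\ \xi.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:move}.}

Define the \emph{profile} of $A \in \CA(w,\Gamma_{k})$ to be
\begin{equation*}
\bigl(A^{(1)},\ \ed(A^{(2)}),\ \down(A^{(2)}),\ A^{(3)}\bigr).
\end{equation*}
Fix a profile $\tau=(J,u,\xi,J')$ which occurs for at least one of the two
chains, and let $\CF_{k}$ be the set of elements of $\CA(w,\Gamma_{k})$ with
profile $\tau$. The chains agree outside the reversed segment. So all elements of
$\CF_{1}$ and $\CF_{2}$ have the same first subpath, ending at some $v \in W$,
and the same third subpath, starting at $u$. It follows that they all have the
same values of $\ed(\cdot)$ and $\down(\cdot)$. It also follows that
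\begin{equation*}
K \longmapsto J \sqcup \{t+j \mid j \in K\} \sqcup J'
\end{equation*}
defines bijections $\CA(v,\Pi;u,\xi) \to \CF_{1}$ and
$\CA(v,\Pi';u,\xi) \to \CF_{2}$. Both multiply signs by the same constant
$(-1)^{n(J)+n(J')}$. By \eqref{eq:count}, the sums of the signs over $\CF_{1}$
and over $\CF_{2}$ are therefore the same integer $M$.

List the positive and the negative elements of $\CF_{k}$ separately, in
lexicographic order. Let $I_{k}$ exchange the $i$-th positive element and the
$i$-th negative element, for each $i$ for which both exist. In each of $\CF_{1}$
and $\CF_{2}$, exactly $|M|$ elements remain, all having the sign of $M$. Let $Y$
match the remaining elements of $\CF_{1}$ with those of $\CF_{2}$, in order.

We do this for every profile, and let $\CA_{0}(w,\Gamma_{k})$ consist of all the
remaining elements. Then $Y$ is a sign-preserving bijection, and $I_{k}$ is a
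sign-reversing involution on the complement of $\CA_{0}(w,\Gamma_{k})$. The three
maps preserve profiles, and hence have all the required properties. \qed

\subsection{Proof of Theorem~\ref{thm:wt}.}

Let $C_{j}$, $l_{j}$ and $C'_{j}$, $l'_{j}$ be the alcoves and integers attached
in Section~\ref{subsec:model} to $\Gamma_{1}$ and $\Gamma_{2}$, respectively.

\begin{lem}[{cf.\ \cite[Lemma~3.5]{LL2}}]\label{lem:point}
We have $l'_{j}=l_{j}$ for $j \le t$ and for $j>t+q$. Moreover, there is a point
$\mu \in \Fh_{\BR}^{\ast}$ which lies in $H_{\beta_{j},-l_{j}}$ and in
$H_{\beta'_{j},-l'_{j}}$ for all $t<j \le t+q$.
\end{lem}

\begin{proof}
The two paths of alcoves have the same first $t$ labels, so they agree up to
$C:=C_{t}=C'_{t}$. Their next steps are $C \xrightarrow{-\alpha} aC$ and
$C \xrightarrow{-\beta} bC$, where $a$ and $b$ are the reflections in the
hyperplanes crossed. As $\alpha$ and $\beta$ are linearly independent, these two
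hyperplanes have a common point $\mu$.

Let $g_{j}:=aba\cdots$, with $j$ factors. Apply $g_{j-1}$ to the step
$C \xrightarrow{-\alpha} aC$ if $j$ is odd, and to the step
$C \xrightarrow{-\beta} bC$ if $j$ is even. For $1 \le j \le q$, we obtain a step
$g_{j-1}C \xrightarrow{-\gamma_{j}} g_{j}C$, which crosses a hyperplane through
$g_{j-1}\mu=\mu$. Since a path is determined by its first alcove and its labels,
these are the steps from $C_{t}$ to $C_{t+q}$. The same argument, with $a$ and
$b$ interchanged, applies to $\Gamma_{2}$.

Finally, the products $aba\cdots$ and $bab\cdots$ with $q$ factors are equal,
because they fix $\mu$ and have the same linear part. Thus $C_{t+q}=C'_{t+q}$,
and the two paths agree from this alcove on.
\end{proof}

Let $A \in \CA(w,\Gamma_{1})$ have profile $(J,u,\xi,J')$, and let
$v:=\ed(A^{(1)})$. For $j \in A^{(2)}$ we have
$l_{j}=-\pair{\mu}{\beta_{j}^{\vee}}$, and so
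\begin{equation*}
\sgn(\beta_{j})\bigl(\pair{\lambda}{\beta_{j}^{\vee}}-l_{j}\bigr)
=\pair{\lambda+\mu}{|\beta_{j}|^{\vee}}, \qquad
s_{\beta_{j},-l_{j}}(\nu)=\mu+s_{\beta_{j}}(\nu-\mu).
\end{equation*}
Hence $A^{(2)}$ contributes $\pair{\lambda+\mu}{\xi}$ to $\height(A)$, and it
contributes the factor
\begin{equation*}
\nu \longmapsto \mu+v^{-1}u(\nu-\mu)
\end{equation*}
to the product of affine reflections defining $\wt(A)$. By
Lemma~\ref{lem:point}, the same formulas hold for $\Gamma_{2}$, with the same
$\mu$. The contributions of $A^{(1)}$ and $A^{(3)}$ depend only on the first and
third subpaths, and on roots and integers which are common to the two chains.
Thus $\wt(\cdot)$ and $\height(\cdot)$ are given on both $\CA(w,\Gamma_{1})$ and
$\CA(w,\Gamma_{2})$ by the same functions of the profile. Since $Y$, $I_{1}$, and
$I_{2}$ preserve profiles, this proves Theorem~\ref{thm:wt}, and with it
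Theorem~\ref{thm:intro}. \qed

\subsection{Remarks and an example.}

\begin{rem}
Suppose that the roots in $\Pi$ are all positive or all negative. Then every
element of $\CA(v,\Pi;u,\xi)$ or $\CA(v,\Pi';u,\xi)$ has sign $1$ in the first
case, and $(-1)^{\ell(u)-\ell(v)}$ in the second. So nothing cancels, and $Y$ is
a bijection from all of $\CA(w,\Gamma_{1})$ onto $\CA(w,\Gamma_{2})$, as in the
dominant case \cite{LL2}.
\end{rem}

\begin{rem}
The calculations in \cite{KLN} also determine the possible sizes of $\CF_{1}$ and
$\CF_{2}$. This information is not part of Theorem~\ref{thm:intro}, and we have
neither used nor reproved it. It does allow a comparison of the two
constructions. Outside type $G_{2}$, the pair of sizes is $(1,1)$, $(2,0)$, or
$(0,2)$, by \cite[Proposition~4.3]{KLN}. The lexicographic order then plays no
role, and our maps coincide with those of \cite{KLN}.
\end{rem}

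\begin{ex}
In type $A_{2}$, let $\theta=\alpha_{1}+\alpha_{2}$, $s_{i}=s_{\alpha_{i}}$,
$\Pi=(\alpha_{2},-\alpha_{1},-\theta)$, and $v=s_{2}$, as in
\cite[Example~3.1]{KLN}. The table lists the $v$-admissible subsets with their
signs.
\begin{equation*}
\begin{array}{|c|c||c|c|}
\hline
u & \xi & \CA(v,\Pi;u,\xi) & \CA(v,\Pi';u,\xi) \\ \hline
s_{2} & 0 & +\emptyset & +\emptyset \\
s_{2}s_{1} & 0 & -\{2\} & -\{2\} \\
s_{1}s_{2} & 0 & -\{3\} & -\{1\} \\
e & \alpha_{2}^{\vee} & +\{1\} & +\{3\} \\
s_{1} & \alpha_{2}^{\vee} & -\{1,2\} & -\{1,3\} \\
s_{2}s_{1} & \alpha_{2}^{\vee} & +\{1,2,3\} & +\{1,2,3\} \\
s_{1}s_{2}s_{1} & 0 & \text{none} & +\{1,2\},\ -\{2,3\} \\ \hline
\end{array}
\end{equation*}
Each row is an instance of \eqref{eq:count}. The first six rows describe $Y$ on
the segment, and the last row describes $I_{2}$.
\end{ex}

\end{document}
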